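\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Separable zero subspaces: a short proof]{A short proof that a quadratic form on $\ell_1(\omega_1)$ can have only separable zero subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es and Todorcevic constructed a continuous quadratic form on complex $\ell_1(\omega_1)$ that vanishes on no nonseparable subspace. We give a short, self-contained proof in ZFC. It starts from a single vector of the subspace, and uses no partition theorem and no $\Delta$-system lemma. The same argument also proves their vector-valued theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known results}
Plichko and Zagorodnyuk \cite{PZ} proved that a scalar polynomial $P$ with $P(0)=0$ on an infinite-dimensional complex Banach space vanishes on an infinite-dimensional subspace. Banakh, Plichko and Zagorodnyuk \cite{BPZ} asked whether every continuous quadratic form on complex $\ell_1(\omega_1)$ vanishes on a nonseparable subspace. Avil\'es and Todorcevic \cite{AT} gave a negative answer and a vector-valued extension:
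\begin{enumerate}
\item[(A)] There is a continuous quadratic form on $\ell_1(\omega_1)$, with coefficients $0$ and $1$, all of whose zero subspaces are separable.
\item[(B)] For every separable Banach space $V$ there is a continuous $2$-homogeneous polynomial $P\colon\ell_1(\omega_1)\to V$ such that $\overline{P(Y)}$ has nonempty interior for every nonseparable subspace $Y$.
\end{enumerate}

I know of no simpler proofs than theirs. For (A), they quote a partition theorem for uncountable families of finite sets, which comes from Todorcevic's square-bracket operation \cite{T87}. To apply it, they choose an $\omega_1$-sequence of vectors, use the $\Delta$-system lemma, and refine the sequence repeatedly. For (B), they quote a second partition theorem and perform infinitely many nested, coherent refinements.

\subsection*{What is new}
We prove (A) and (B) at once, in the following form. Scalars are complex, and subspaces need not be closed.

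\begin{thm}\label{main}
Let $D$ be a countable subset of the closed unit ball of a Banach space $V$, with $0\in D$. There are coefficients $K(\alpha,\beta)\in D$ such that
\[
P(x)=\sum_{\alpha<\beta<\omega_1}x_\alpha x_\beta\,K(\alpha,\beta),
\qquad x\in\ell_1(\omega_1),
\]
has the following property. For every nonseparable subspace $Y\subseteq\ell_1(\omega_1)$ there is $w\in V$ with $w-D\subseteq\overline{P(Y)}$.
\end{thm}

For (A), take $V=\mathbb C$ and $D=\{0,1\}$: the numbers $w$ and $w-1$ are not both zero. For (B), take $D$ dense in the unit ball of $V$.

The contribution is the proof. We approximate the tail of \emph{one} vector of $Y$ by a finitely supported vector $v$. A counting lemma, applied twice, gives a copy $v''$ of $v$ on smaller coordinates such that $v-v''$ is close to $Y$. We then compute $P(v-v'')$ exactly. This replaces both partition theorems and all the refinements of uncountable families. It also gives a formula for $w$, so (B) needs no separate argument.

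Two ideas are borrowed. The coefficients are built from the known version of Todorcevic's square-bracket operation that uses distinct reals in place of walks. Copying twice is modelled on the standard proof that this operation takes club many values on every uncountable set. See \cite{T87}, \cite{V}, \cite[Chapter~5]{T07} and \cite[Section~8]{GT}. No result from these sources is assumed.

\subsection*{Prerequisites}
A \emph{club} is a closed unbounded subset of $\omega_1$, and a set is \emph{stationary} if it meets every club. We use two textbook facts. A countable intersection of clubs is a club. For any $h\colon\omega_1\to\omega_1$, the nonzero limit ordinals $\delta$ such that $h(\xi)<\delta$ for all $\xi<\delta$ form a club.

We also use the following estimate. If $S(x)=\sum_{\alpha,\beta}x_\alpha x_\beta s_{\alpha\beta}$ with all $\|s_{\alpha\beta}\|\le1$, then
\begin{equation}\label{lip}
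\|S(x)-S(x')\|\le(\|x\|+\|x'\|)\,\|x-x'\|,
\end{equation}
because $x_\alpha x_\beta-x'_\alpha x'_\beta=x_\alpha(x_\beta-x'_\beta)+(x_\alpha-x'_\alpha)x'_\beta$.

\section{The polynomial}

For each $\beta<\omega_1$, write $[0,\beta]$ as a union of finite sets
\[
\{\beta\}=F_0(\beta)\subseteq F_1(\beta)\subseteq\cdots .
\]
Fix distinct infinite binary sequences $r_\alpha$, $\alpha<\omega_1$, and write $r_\alpha|m$ for the first $m$ digits of $r_\alpha$. For $\alpha\ne\beta$, let $\sigma(\alpha,\beta)$ be the largest $m$ with $r_\alpha|m=r_\beta|m$.

Let $G$ be the set of functions $\omega_1\to D$ of the form $\beta\mapsto\varphi(r_\beta|m)$, where $m\in\mathbb N$ and $\varphi\colon\{0,1\}^m\to D$. Then $G$ is countable, and every $D$-valued function on a finite subset of $\omega_1$ extends to a member of $G$.

It is classical that $\omega_1$ has infinitely many pairwise disjoint stationary subsets.\footnote{Here is a proof. For a finite binary word $s$, let $A_s=\{\alpha:r_\alpha\text{ begins with }s\}$. There are countably many words, so some club $B$ misses every nonstationary $A_s$. Split $B$ according to the first digit at which the $r_\alpha$, $\alpha\in B$, do not all agree. Keep an infinite part, set the other part aside, and repeat. The parts set aside give infinitely many pairwise disjoint sets $A_s$ that meet $B$. These sets are stationary.}
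So we can give each $\delta<\omega_1$ a label $g_\delta\in G$ in such a way that every member of $G$ occurs as a label on a stationary set.

For $\alpha\le\beta$ and $m\in\mathbb N$, put
\[
K_m(\alpha,\beta)=g_\delta(\beta),
\qquad\text{where }\delta=\min\{\gamma\in F_m(\beta):\gamma\ge\alpha\}.
\]
The coefficients of $P$ are
\[
K(\alpha,\beta)=K_{\sigma(\alpha,\beta)}(\alpha,\beta)\qquad(\alpha<\beta).
\]
They lie in $D$, so $P$ is a continuous $2$-homogeneous polynomial.

\section{Proof of Theorem \ref{main}}

Fix a nonseparable subspace $Y$, and let $(e_\alpha)$ be the unit vectors of $\ell_1(\omega_1)$. Call a vector \emph{rational} if it has finite support and its coordinates have rational real and imaginary parts. For a vector $v$, the notation $\xi<v$ means that $\xi$ is below every element of $\supp v$, and $v<\xi$ is defined similarly.

Let $v=\sum_{i=1}^n z_ie_{b_i}$ be rational, where $b_1,\dots,b_n$ lists its support. An \emph{$N$-copy} of $v$ is a vector $v'=\sum_{i=1}^n z_ie_{c_i}$, with the $c_i$ distinct, such that
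\[
P(v')=P(v)\qquad\text{and}\qquad r_{c_i}|N=r_{b_i}|N\quad(1\le i\le n).
\]

\begin{lem}\label{copy}
There is a club $C$ of limit ordinals with the following property. Let $\xi<\delta\in C$ and $N\in\mathbb N$. Suppose that rational vectors $u,v$ and a rational number $\varepsilon>0$ satisfy
\begin{equation}\label{near}
u<\xi<v\qquad\text{and}\qquad\dist(u+v,Y)<\varepsilon .
\end{equation}
Then $v$ has an $N$-copy $v'$ with $\xi<v'<\delta$ and $\dist(u+v',Y)<\varepsilon$.
\end{lem}

\begin{proof}
Fix $\xi$. For each $N$ and each $u,v,\varepsilon$ as in \eqref{near}, form the list
\[
u,\quad\varepsilon,\quad N,\quad(z_i)_{i\le n},\quad(r_{b_i}|N)_{i\le n},\quad P(v).
\]
Only countably many lists occur, since $\xi$ is countable and $P(v)$ is a finite combination of elements of $D$ with complex rational coefficients. For each list that occurs, choose one vector $v$ that produces it. Let $h(\xi)<\omega_1$ lie above the supports of all the chosen vectors. Take for $C$ the club of nonzero limit ordinals closed under $h$, and for $v'$ the vector chosen for the list of $v$.
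\end{proof}

\subsection*{Step 1: one vector of $Y$}
Choose an increasing sequence $\delta_0<\delta_1<\cdots$ in $C$ along which every label occurs infinitely often. Its supremum $\lambda$ belongs to $C$. Since $\ell_1(\lambda)$ is separable and $Y$ is not, some $y\in Y$ has a coordinate equal to $1$ at an ordinal $\ge\lambda$. Let $t=y\cdot 1_{[\lambda,\omega_1)}$ be its tail. Summing over ordered pairs, put
\[
Q(x)=\sum_{\substack{\alpha,\beta\ge\lambda\\ \alpha\ne\beta}}
x_\alpha x_\beta\,K_{\sigma(\alpha,\beta)}(\lambda,\beta),
\qquad w=2P(t)-Q(t).
\]
Fix $d\in D$. We show that $w-d\in\overline{P(Y)}$.

Let $\varepsilon\in(0,1)$ be rational. Choose rational vectors $u<\lambda$ and $v=\sum_{i=1}^n z_ie_{b_i}$, with distinct $b_i\ge\lambda$ and nonzero $z_i$, such that
\[
z_1=1\qquad\text{and}\qquad\|y-u-v\|<\varepsilon .
\]
For $k\in\mathbb N$, let $E_k$ be the finite set $\supp u\cup F_k(b_1)\cup\dots\cup F_k(b_n)$. Take $m$ larger than $\sigma(b_i,b_j)$ for all $i\ne j$. By the choice of $\lambda$, there is $\delta\in C$ below $\lambda$ and above every element of $E_m\cap\lambda$ such that
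\[
g_\delta(b_1)=d,\qquad g_\delta(b_i)=0\quad(i>1).
\]

\subsection*{Step 2: copy twice}
Take $M\ge m$ with $\delta\in F_M(b_i)$ for all $i$. Lemma~\ref{copy}, applied to the interval $(\delta,\lambda)$, gives an $M$-copy $v'=\sum z_ie_{c_i}$ of $v$ with
\[
\delta<v'<\lambda,\qquad\dist(u+v',Y)<\varepsilon .
\]
Since $c_i\ne b_i$, we can take $N$ larger than every $\sigma(c_i,b_i)$. Take $\xi<\delta$ above every element of $E_N\cap\delta$. Lemma~\ref{copy} gives an $N$-copy $v''=\sum z_ie_{a_i}$ of $v'$ with
\[
\xi<v''<\delta,\qquad\dist(u+v'',Y)<\varepsilon .
\]

\subsection*{Step 3: compute}
For each $i$ we have $M\le\sigma(c_i,b_i)=\sigma(a_i,b_i)<N$. Hence $F_{\sigma(a_i,b_i)}(b_i)$ contains $\delta$, by the choice of $M$. It misses $[a_i,\delta)$, by the choice of $\xi$. Therefore
\[
K(a_i,b_i)=g_\delta(b_i).
\]
For $i\ne j$ we have $\sigma(a_i,b_j)=\sigma(b_i,b_j)<m$, because $r_{a_i}|m=r_{b_i}|m$. The set $F_{\sigma(b_i,b_j)}(b_j)\subseteq E_m\subseteq E_N$ misses $[a_i,\delta)$ by the choice of $\xi$, and misses $[\delta,\lambda)$ by the choice of $\delta$. Therefore
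\[
K(a_i,b_j)=K_{\sigma(b_i,b_j)}(\lambda,b_j).
\]
Since $P(v'')=P(v)$ and $z_1=1$, these two formulas give
\begin{equation}\label{identity}
P(v-v'')=P(v)+P(v'')-\sum_{i,j}z_iz_jK(a_i,b_j)=2P(v)-Q(v)-d .
\end{equation}

Both $u+v$ and $u+v''$ are at distance less than $\varepsilon$ from $Y$, so some $x\in Y$ is within $2\varepsilon$ of $v-v''$. Put $R=\|y\|+1$. The vectors $t,v,v''$ have norm at most $R$, while $\|x\|\le4R$ and $\|v-t\|<\varepsilon$. By \eqref{identity} and \eqref{lip},
\begin{align*}
\|P(x)-(w-d)\|
&\le\|P(x)-P(v-v'')\|+2\|P(v)-P(t)\|+\|Q(v)-Q(t)\|\\
&\le 12R\varepsilon+4R\varepsilon+2R\varepsilon .
\end{align*}
Neither $w$ nor $R$ depends on $\varepsilon$, so $w-d\in\overline{P(Y)}$. This proves Theorem~\ref{main}, and with it (A) and (B).\qed

\appendix
\section{The conditional form of (A)}

In \cite{AT}, statement (A) is deduced from a criterion that applies to any index set carrying a suitable partition. We did not need this criterion. For completeness, we show that rational approximation and subtraction shorten its proof too.

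Let $\Gamma$ be well ordered, and enumerate its finite subsets increasingly. A function $f\colon[\Gamma]^2\to\{0,1\}$ is a \emph{partition of the first kind} if the following holds. For every uncountable family of pairwise disjoint $n$-element subsets of $\Gamma$ and every $1\le k\le n$, there are members $a\ne b$ and $a'\ne b'$ such that $f(a_i,b_j)-f(a'_i,b'_j)$ equals $1$ for $(i,j)=(k,k)$ and $0$ otherwise.

\begin{prop}[\cite{AT}]
If $f$ is a partition of the first kind, then every zero subspace of $P_f(x)=\sum_{\alpha<\beta}f(\alpha,\beta)x_\alpha x_\beta$ in $\ell_1(\Gamma)$ is separable.
\end{prop}

\begin{proof}
Suppose that $Y$ is a nonseparable zero subspace. For some $R$ there are uncountably many $\beta$ admitting $y^\beta\in Y$ with $y^\beta_\beta=1$ and $\|y^\beta\|\le R$. Take $\varepsilon>0$ with $2\varepsilon(4R+2\varepsilon)<\frac12$, and rational vectors $x^\beta$ within $\varepsilon$ of $y^\beta$ with $x^\beta_\beta=1$.

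By the $\Delta$-system lemma, we may assume that any two of the supports have the same intersection, and that no index $\beta$ lies in it. Thus $x^\beta=u+v_a$, where $u$ is supported on that intersection, $v_a=\sum_{i=1}^n z_ie_{a_i}$, some $z_k$ equals $1$, and the sets $a$ are pairwise disjoint. The data $u$, $(z_i)_{i\le n}$, $k$ and $P_f(v_a)$ take countably many values, so we may assume that they do not depend on $\beta$. With $a,b,a',b'$ as in the definition,
\[
P_f(v_{a'}-v_{b'})-P_f(v_a-v_b)
=\sum_{i,j}z_iz_j\bigl(f(a_i,b_j)-f(a'_i,b'_j)\bigr)=1 .
\]
But each of $v_a-v_b$ and $v_{a'}-v_{b'}$ is within $2\varepsilon$ of a vector of $Y$ of norm at most $2R$. By \eqref{lip}, both terms on the left have modulus less than $\frac12$, a contradiction.
\end{proof}

\end{document}
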